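# A short proof of the Alves–Wang–Shen theorem on quasilinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Wang and Shen proved that $-\Delta u+V(x)u+\frac{\kappa}{2}\Delta(u^2)u=|u|^{q-2}u$ has a nontrivial solution on $\mathbb R^N$ when $V$ is a potential well, $q$ is subcritical and $\kappa\ge 0$ is small. We give a short, self-contained proof by one minimization in the original unknown. It uses no mountain pass theorem, Ekeland principle, Pohozaev identity or Moser iteration, and no existence theorem for the problem at infinity. Constant and nonconstant potentials are treated together.

## 1. Introduction

Consider
$$-\Delta u+V(x)u+\frac{\kappa}{2}\,\Delta(u^2)\,u=|u|^{q-2}u\qquad\text{in }\mathbb R^N. \tag{1}$$
We assume $2<q<2^*$, where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ for $N=1,2$. The potential $V$ is continuous and satisfies
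$$0<V_0\le V(x)\le V_\infty=\lim_{|y|\to\infty}V(y)<\infty. \tag{V}$$

**Theorem.** *There is a constant $L=L(N,q,V_0,V_\infty)$, given in (11), such that for every $0\le\kappa<\kappa_0:=1/(4L^2)$ equation (1) has a solution $u$ with*
$$0<u\le L .$$
*In particular, $\max u<\frac12\sqrt{1/\kappa}$ when $\kappa>0$.*

*The solution lies in $C^1\cap W^{2,p}(\mathbb R^N)$ for all $2\le p<\infty$ and tends to $0$ at infinity. The functions $\Delta u$ and $\Delta(u^2)$ are continuous, and (1) holds at every point. If $V$ is locally Hölder continuous, then $u\in C^2$.*

This contains the main theorem of Alves, Wang and Shen [2, Theorem 1.1], which has the same hypotheses with $N\ge3$ and gives a nontrivial solution with $\max|u|\le\sqrt{1/\kappa}$. Section 3 explains why continuity of $V$ alone cannot give $u\in C^2$, and comments on the second theorem of [2].

### Previous proofs

The difficulty is that the energy of (1) contains $\int(1-\kappa u^2)|\nabla u|^2$, whose coefficient changes sign.

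The proof in [2] truncates this coefficient and changes variables to obtain a $C^1$ functional. The mountain pass theorem gives a Palais–Smale sequence, which is shown to converge strongly in $H^1_{\rm loc}$. A zero limit is excluded using Lions' lemma, the problem at infinity, its Pohozaev identity and a dilation path due to Jeanjean and Tanaka. This needs $V\not\equiv V_\infty$, so constant potentials are referred to Berestycki and Lions [3]. Finally, Moser iteration removes the truncation.

Later papers treat other potentials and nonlinearities, and those I know keep the scheme of truncation, change of variables, critical point theory and an $L^\infty$ estimate. Aires and Souto [1] allow vanishing potentials, using penalization and Moser iteration. Yang, Santos and Zhou [13] and Zhu and Chen [14] obtain least-energy nodal solutions.

One can also replace the mountain pass theorem by the Nehari method of Szulkin and Weth [12], applied to the transformed functional together with Ekeland's principle. See [9] for that route in a related problem. In the original unknown the energy is not differentiable on $H^1$, which obstructs the usual Nehari argument; see the discussion in [5].

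### What is new

The contribution is the proof, which rests on three observations.

1. Differentiating the energy along a ray $t\mapsto tu$ produces the coefficient $1-2\kappa t^2u^2$, which is nonincreasing in $t$. Thus the sign of $\kappa$ that causes the difficulty also gives each ray a unique maximum of the truncated energy, for every $q>2$.
2. One explicit variation of an arbitrary minimizing sequence shows that a translated weak limit $u\ne0$ solves the equation with a potential $W\ge V$. This needs neither a $C^1$ functional nor strong convergence of gradients.
3. Escape to infinity need not be excluded. A single chain of inequalities, (10), forces $Wu=Vu$.

The $L^\infty$ bound then follows from one convolution inequality applied finitely many times.

Several ingredients are classical. Nehari minimization in the original unknown was used for $\kappa<0$ by Liu, Wang and Wang [8]. Varying a minimizing sequence to get an equation for its weak limit is an idea I take from Brezis and Lieb [4]. The sum over cubes in Step 2 is the usual proof of Lions' vanishing lemma [7]. Comparing potentials along rays is familiar from the semilinear case [10], and Step 5 is a standard linear bootstrap.

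We use the Sobolev and Rellich embeddings and the inequalities of Hölder and Young. Only the last step, on regularity and positivity, quotes elliptic theory. It uses three linear facts, where $\mu>0$:

* **(L1)** $(-\Delta+\mu)^{-1}$ maps $L^p(\mathbb R^N)$ into $W^{2,p}(\mathbb R^N)$ for $1<p<\infty$ [11, Chapter V].
* **(L2)** If $\Delta v$ is locally Hölder continuous, then $v\in C^2$ [6, Chapter 4].
* **(L3)** A continuous $v\in H^1(\mathbb R^N)$ with $v\ge0$, $v\not\equiv0$ and $-\Delta v+\mu v\ge0$ is positive everywhere [6, Theorem 8.19].

## 2. Proof of the theorem

Integrals are over $\mathbb R^N$. We write $H^1=H^1(\mathbb R^N)$, with norm $\|u\|^2=\int(|\nabla u|^2+V_0u^2)$. In Steps 1–5, $\kappa\ge0$ is arbitrary and fixed.

### Step 1. Truncation and rays

Put
$$b(s)=\max\{1-2\kappa s^2,\tfrac12\},\qquad 
a(s)=\begin{cases}1-\kappa s^2,&\kappa s^2\le\frac14,\\[2pt] \dfrac12+\dfrac1{16\kappa s^2},&\kappa s^2>\frac14,\end{cases}\qquad g=\sqrt a .$$
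Then $a\in C^1(\mathbb R)$, and
$$a+\tfrac12sa'=g\,(sg)'=b,\qquad \tfrac12\le b\le a\le1. \tag{2}$$
The functions $a,a',b$ are continuous and have finite limits at $\pm\infty$. Also, $b$ is nonincreasing in $|s|$.

For a potential $W$ with $V_0\le W\le V_\infty$ and for $u\in H^1$, define
$$I_W(u)=\frac12\int\big(a(u)|\nabla u|^2+Wu^2\big)-\frac1q\|u\|_q^q,$$
$$Q_W(u)=\int\big(b(u)|\nabla u|^2+Wu^2\big)-\|u\|_q^q .$$
We drop the subscript when $W=V$. With $\gamma=\frac12-\frac1q>0$, the quantity
$$P(u):=I_W(u)-\tfrac12Q_W(u)=\frac12\int(a-b)(u)\,|\nabla u|^2+\gamma\|u\|_q^q \tag{3}$$
is independent of $W$, is translation invariant, and is at least $\gamma\|u\|_q^q$.

For $u\ne0$ and $t>0$, (2) gives
$$\frac1t\,\frac{d}{dt}I_W(tu)=\frac{Q_W(tu)}{t^2}=\int\big(b(tu)|\nabla u|^2+Wu^2\big)-t^{q-2}\|u\|_q^q. \tag{4}$$
The integral is positive, continuous and nonincreasing in $t$. So the right side decreases strictly from a positive value to $-\infty$. Hence:

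> **(R)** On each ray $\{tu:t>0\}$ with $u\neq0$, the function $Q_W$ has exactly one zero, and $I_W$ attains its maximum over the ray there.

Comparing (4) at $t$ and at $1$, the same monotonicity shows that
$$Q(tu)=0\quad\Longrightarrow\quad |t^{q-2}-1|\,\|u\|_q^q\le|Q(u)|. \tag{5}$$

Let
$$\mathcal N=\{u\in H^1\setminus\{0\}:Q(u)=0\},\qquad c=\inf_{\mathcal N}I=\inf_{\mathcal N}P.$$
Fix $\phi\in C_c^\infty$ with $\|\phi\|_q=1$, depending only on $N$ and $q$, and put $A=\int(|\nabla\phi|^2+V_\infty\phi^2)$. By (R) and $a\le1$,
$$0\le c\le\max_{t>0}\Big(\frac{At^2}{2}-\frac{t^q}{q}\Big)=\gamma A^{q/(q-2)}. \tag{6}$$

### Step 2. A nonzero weak limit

Take $u_n\in\mathcal N$ with $I(u_n)\to c$. Since $a$ and $b$ are even, we may replace $u_n$ by $|u_n|$ and assume $u_n\ge0$. By (3), $\|u_n\|_q$ is bounded.

Let $\Omega=(0,1)^N$. From $Q(u_n)=0$ and the Sobolev inequality on each unit cube,
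$$\tfrac12\|u_n\|^2\le\|u_n\|_q^q=\sum_{y\in\mathbb Z^N}\|u_n\|_{L^q(y+\Omega)}^q\le C\,\|u_n\|^2\sup_{y\in\mathbb Z^N}\|u_n\|_{L^q(y+\Omega)}^{q-2}.$$
Thus $(u_n)$ is bounded in $H^1$, and there are $\delta>0$ and $y_n\in\mathbb Z^N$ with $\|u_n\|_{L^q(y_n+\Omega)}\ge\delta$. By Rellich's theorem, along a subsequence,
$$\tilde u_n:=u_n(\cdot+y_n)\to u\quad\text{weakly in }H^1,\text{ in }L^q_{\rm loc}\text{ and a.e.},\qquad u\ge0,\quad u\ne0 .$$

We may assume that either $|y_n|\to\infty$ or $y_n$ is constant. In the second case $u_n$ itself has a nonzero limit, and we reset $y_n=0$. So $V(\cdot+y_n)\to W$ pointwise, where $W=V_\infty$ or $W=V$. In both cases $W\ge V$.

For every bounded continuous function $\eta$ we have
$$\eta(\tilde u_n)\nabla\tilde u_n\rightharpoonup\eta(u)\nabla u\quad\text{in }L^2. \tag{7}$$
Indeed, for each $X\in L^2$, dominated convergence gives $\eta(\tilde u_n)X\to\eta(u)X$ in $L^2$.

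### Step 3. The limit solves the truncated equation with potential $W$

We claim that
$$E(\varphi):=\int\Big(g(u)\nabla u\cdot\nabla\varphi+\frac{Wu-u^{q-1}}{g(u)}\,\varphi\Big)=0\qquad\text{for all }\varphi\in H^1. \tag{8}$$
Since $E$ is linear and continuous on $H^1$, it suffices to prove $E(\varphi)\ge0$ for all $\varphi\in C_c^\infty$.

*The direction of variation.* For $w\in H^1$ and $\psi\in H^1\cap L^\infty$, we may differentiate under the integral sign:
$$D(w,\psi):=\frac{d}{ds}\Big|_{s=0}I(w+s\psi)=\int\Big(a(w)\nabla w\cdot\nabla\psi+\tfrac12a'(w)|\nabla w|^2\psi+Vw\psi-|w|^{q-2}w\psi\Big).$$
Put $\varphi_n=\varphi(\cdot-y_n)$ and $\psi_n=\varphi_n/g(u_n)$. The sequence $(\psi_n)$ is bounded in $H^1$ and in $L^\infty$. Since $a'=2gg'$, the terms containing $|\nabla u_n|^2$ cancel, and
$$D(u_n,\psi_n)=\int\Big(g(u_n)\nabla u_n\cdot\nabla\varphi_n+\frac{Vu_n-u_n^{q-1}}{g(u_n)}\,\varphi_n\Big)\longrightarrow E(\varphi).$$
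To pass to the limit, translate by $y_n$ and use (7) for the first term. For the second term, $\tilde u_n$ and $\tilde u_n^{q-1}$ converge in $L^1_{\rm loc}$, while the other factors converge boundedly a.e.

*Stability.* Suppose $z_n=t_nu_n+\sigma_n\psi_n$ with $t_n\to1$ and $\sigma_n\to0$. Then $z_n-u_n\to0$ in $H^1$, and $|z_n-u_n|\le o(1)(1+|u_n|)$ uniformly in $x$. Each $\eta\in\{a,a',b\}$ is continuous with finite limits at $\pm\infty$, so $\|\eta(z_n)-\eta(u_n)\|_\infty\to0$. By Hölder's inequality, replacing $u_n$ by $z_n$ therefore changes each term of $Q(u_n)$ and of $D(u_n,\psi_n)$ by $o(1)$. Thus
$$Q(z_n)\to0,\qquad D(z_n,\psi_n)\to E(\varphi). \tag{9}$$

*The variation.* Let $s_n=(I(u_n)-c+1/n)^{1/2}$, so that $s_n\to0$, and let $w_n=u_n+s_n\psi_n$. For large $n$ we have $\|w_n\|_q\ge\delta/2$, and (R) gives $t_n>0$ with $t_nw_n\in\mathcal N$. By (9), $Q(w_n)\to0$. Hence $t_n\to1$ by (5).

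Now $I(t_nw_n)\ge c$ by the definition of $c$, and $I(t_nu_n)\le I(u_n)$ by (R). The mean value theorem gives $\sigma_n\in(0,t_ns_n)$ with
$$-s_n^2\le c-I(u_n)\le I(t_nw_n)-I(t_nu_n)=t_ns_n\,D(t_nu_n+\sigma_n\psi_n,\psi_n).$$
Dividing by $s_n$ and using (9), we get $E(\varphi)\ge0$. This proves (8).

### Step 4. The potential $W$ can be replaced by $V$

By (2), the function $\varphi=ug(u)$ lies in $H^1$, and $g(u)\nabla\varphi=b(u)\nabla u$. For this $\varphi$, (8) reads $Q_W(u)=0$.

Choose $t>0$ with $tu\in\mathcal N$. Then
$$c\le I(tu)\le I_W(tu)\le I_W(u)=P(u)\le\liminf_{n\to\infty} P(\tilde u_n)=c. \tag{10}$$
The second inequality uses $V\le W$, and the third is (R). The last inequality is weak lower semicontinuity of the $L^2$ and $L^q$ norms in (3), using (7) with $\eta=\sqrt{a-b}$. The final equality holds because $P(\tilde u_n)=P(u_n)=I(u_n)$.

So equality holds throughout (10). In particular $\int(W-V)u^2=0$, which means that $Wu=Vu$ a.e. **Hence (8) holds with $V$ in place of $W$.** Moreover, $\gamma\|u\|_q^q\le P(u)=c$, so (6) gives
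$$\|u\|_q^{q-2}\le A .$$

### Step 5. A bound independent of $\kappa$

Let $G(s)=\int_0^sg$ and $v=G(u)\in H^1$. Since $\nabla v=g(u)\nabla u$, Step 4 says that
$$-\Delta v=\frac{u^{q-1}-Vu}{g(u)}. \tag{$*$}$$
From $1/\sqrt2\le g\le1$ we get $v\le u\le\sqrt2\,v$ and $v\le u/g(u)\le2v$. Hence $f:=-\Delta v+V_0v$ lies in $L^2+L^{q/(q-1)}$ and satisfies $f\le2u^{q-2}v$.

Taking Fourier transforms shows that $v=K*f$, where
$$K=\int_0^\infty e^{-V_0t}H_t\,dt,\qquad H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}.$$
As $K\ge0$, we obtain
$$0\le v\le2\,K*(u^{q-2}v).$$

The condition $q<2^*$ says that $\frac{q-2}q<\frac2N$. Fix an integer $m\ge1$ with
$$\theta:=\frac{q-2}{q}+\frac1{qm}<\frac2N .$$
Note that $\theta<1$. Since $\|H_t\|_{1/(1-\theta)}\le\|H_t\|_1^{1-\theta}\|H_t\|_\infty^\theta=(4\pi t)^{-N\theta/2}$, we have
$$\|K\|_{1/(1-\theta)}\le B:=\int_0^\infty e^{-V_0t}(4\pi t)^{-N\theta/2}\,dt<\infty .$$

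Put $p_j=qm/j$, so that $p_m=q$ and $p_0=\infty$. For $1\le j\le m$,
$$\frac{q-2}q+\frac1{p_j}<1,\qquad 1+\frac1{p_{j-1}}=(1-\theta)+\frac{q-2}{q}+\frac1{p_j}.$$
The inequalities of Young and Hölder therefore give
$$\|v\|_{p_{j-1}}\le2B\,\|u^{q-2}\|_{q/(q-2)}\,\|v\|_{p_j}\le2AB\,\|v\|_{p_j}.$$
Start from $\|v\|_q\le\|u\|_q\le A^{1/(q-2)}$ and apply this for $j=m,\dots,1$. The result is
$$\|u\|_\infty\le\sqrt2\,\|v\|_\infty\le L:=\sqrt2\,(2AB)^m A^{1/(q-2)}. \tag{11}$$
The constant $L$ depends only on $N,q,V_0,V_\infty$.

### Step 6. Conclusion

Let $\kappa<1/(4L^2)$. On a neighbourhood of $[0,L]$ we then have $g(s)=\sqrt{1-\kappa s^2}$, and $G$ is a smooth diffeomorphism there.

By (11), $f\in L^2\cap L^\infty$. So (L1) gives $v\in W^{2,p}$ for all $2\le p<\infty$. In particular, $v$ is $C^1$, has bounded gradient and tends to $0$ at infinity. By the chain rule, $u=G^{-1}(v)$ has all these properties too.

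By $(*)$, $\Delta v$ is continuous, and hence so are $\Delta u$ and $\Delta(u^2)$. Moreover,
$$u^{q-1}-Vu=-g(u)\Delta v=-(1-\kappa u^2)\Delta u+\kappa u|\nabla u|^2=-\Delta u+\frac\kappa2\,\Delta(u^2)\,u .$$
This is (1).

Equation $(*)$ also gives $-\Delta v+2V_\infty v\ge0$, so $u\ge v>0$ by (L3). If $V$ is locally Hölder continuous, so is $\Delta v$. Then $v$, and hence $u$, is $C^2$ by (L2). $\qquad\blacksquare$

## 3. Two remarks on the statements in [2]

Neither remark is used in the proof.

**Regularity.** The solution is called classical in [2]. When $V$ is merely continuous, the equation holds pointwise in the sense of our theorem, but the solution need not be $C^2$.

To see this, let $N\ge2$ and put $h=x_1x_2\sqrt{\log(1/|x|)}$ near $0$. Then $h\notin C^2$, while $\rho=\Delta h$ is continuous and $|\nabla\rho|\le C/|x|$. Choose $V$ satisfying (V) with $V=1+\rho$ near $0$.

Suppose $u$ is a positive $C^2$ solution with $\kappa u^2<1$. Put $v=\int_0^u\sqrt{1-\kappa s^2}\,ds$ and $k=u/\sqrt{1-\kappa u^2}$. Near $0$, the functions $\Delta v-k\rho$ and $(k-k(0))\rho$ are Lipschitz. By (L2), $v-k(0)h$ is then $C^2$ near $0$. Since $v\in C^2$ and $k(0)>0$, this contradicts $h\notin C^2$.

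**The second model.** Theorem 1.2 in the arXiv version of [2] replaces the right side of (1) by $[1-(1+u^2)^{-3}]u$. It assumes $V\ge1$ and asserts a solution with $|u|\le1$ for small $\kappa<1/3$. In $H^1$, the only such solution is $u=0$. Indeed, testing the equation with $u$ gives
$$\int\Big((1-2\kappa u^2)|\nabla u|^2+(V-1)u^2+\frac{u^2}{(1+u^2)^3}\Big)=0,$$
and all three terms are nonnegative. So that statement holds only trivially. The argument given there uses the inequality $\sqrt{1-\kappa}/(1-2\kappa)\le3\sqrt{2\kappa}$, which fails for small $\kappa$. This does not affect [2, Theorem 1.1].
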